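\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\taue}{\tau_\varepsilon}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\n}{{\bm n}}
\newcommand{\m}{{\bm m}}
\newcommand{\rr}{{\bm r}}

\title{Magnetoresistance of Quasi-One-Dimensional Systems\\
in Fields of Arbitrary Strength and Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak-localization correction to the conductivity of an array of disordered chains with an open Fermi surface is derived without the diffusion approximation and without an expansion in the magnetic field. The formula holds for any directions of current and field, any interchain hopping and any dephasing rate, provided that the Fermi energy is the largest scale. For chains with $N$ channels it is the complete correction of relative order $1/N$. The known weak field results are contained as a limit. It is further shown that the weak field longitudinal magnetoresistance changes sign when the product of the transverse band width and the phase relaxation time falls below $\sqrt{8/5}$, and that weak localization produces a resonance at every rational direction of the field.
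\end{abstract}

\noindent KEYWORDS: magnetoresistance, weak localization, open Fermi surface, ballistic Cooperon, $1/N$ expansion, magic angles

\section{Introduction}

The low temperature magnetoresistance (MR) of oriented conducting polymers depends strongly on the directions of current and field.\cite{Reghu,Ahlskog} The anisotropy of these materials is large enough to suggest an open Fermi surface, to which the standard theories of weak localization (WL)\cite{Hikami,Kawabata} do not apply directly. Nakamura and Fukuyama\cite{NF} treated this case by the Wigner representation. They obtained the term of order $H^2$ for five configurations of current and field, starting from a diffusive Cooperon in which the field enters by minimal substitution.

Other studies go beyond the weak field limit under various restrictions. Nakhmedov {\it et al.}\cite{Nakhmedov} and Mauz {\it et al.}\cite{Mauz} used the diffusive Cooperon at finite field, which for a field along a transverse axis leads to Mathieu's equation. Dupuis and Montambaux\cite{DM} analyzed the exact Cooperon kernel, with emphasis on the well conducting direction. They showed that the diffusion equation fails once the frequency of the open orbit exceeds the scattering rate, and predicted a positive MR due to confinement by the field. Schneider {\it et al.}\cite{Schneider} found MR of both signs for two coupled chains, in the limit of strong dephasing where three impurity lines suffice. Interlayer transport in layered metals was studied in ref.~\cite{Kennett}. For isotropic two-dimensional metals the theory beyond the diffusion approximation is well established, and it requires non-backscattering diagrams in addition to the maximally crossed ones.\cite{GZ,DKG} To our knowledge no such theory has been given for an array of chains.

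In this paper we give this theory for a field of any strength and direction. Loops with any number of impurities are summed, and the field is kept exactly in both the propagators and the current vertices. This is possible because an electron on an open Fermi surface never reverses its motion along the chain between two collisions.

The diffusive theory is recalled in \S 2. The general formula, eq.~(\ref{main}), is derived in \S 3. In \S 4 we deduce closed forms in several limits, the change of sign of the weak field MR, and the resonances at rational directions. A summary is given in \S 5. We set $\hbar=1$.

\section{Magnetoresistance in the Diffusion Approximation}

The chains run along $z$ and form a square lattice of spacing $d$. The dispersion is $p_z^2/2m-\alpha(\cos p_xd+\cos p_yd)$. Let $\tau_0$ be the collision time, $l=v_{\rm F}\tau_0$ the mean free path and $\taue$ the phase relaxation time. We measure times in $\tau_0$, lengths along the chains in $l$, and lengths across them in $d$. The parameters are then $\alpha$ and
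\begin{equation}
\kappa^2=\frac{\tau_0}{\taue},\qquad
a=\frac{\alpha^2}{2\kappa^2},\qquad
\bm\omega=\frac{edl}{c}(H_y,-H_x),\qquad
\phi=\frac{ed^2}{c}H_z .
\end{equation}
Here $a$ is the dimensionality parameter of ref.~\cite{NF}. We also write $\bm\beta=\bm\omega/\kappa$, and the index $\mu$ runs over $x,y$.

The starting point of ref.~\cite{NF} is
\begin{equation}
\label{NFtrace}
\begin{gathered}
\frac{\Delta\sigma_\parallel}{\sigma_\parallel}=-\Tr K_{\rm D}^{-1},\qquad
\frac{\Delta\sigma_\perp}{\sigma_\perp}=-\Tr\,[\cos\pi_x\,K_{\rm D}^{-1}],\\
K_{\rm D}=\pi_z^2+\kappa^2+\alpha^2\sum_\mu(1-\cos\pi_\mu).
\end{gathered}
\end{equation}
In these equations $\bm\pi$ is the kinetic momentum for charge $2e$, $\Tr$ is the trace per unit volume, and $\sigma_\parallel,\sigma_\perp$ are the Drude conductivities at $H=0$.

The configurations (1) to (5) have (current, field) along $(z,z)$, $(x,z)$, $(z,y)$, $(x,x)$ and $(x,y)$, respectively. The main result of ref.~\cite{NF} for $\delta\sigma_i=\Delta\sigma_i(H)-\Delta\sigma_i(0)$ is, to order $H^2$,
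\begin{equation}
\label{NFweak}
\frac{\delta\sigma_i}{\sigma}=\frac{1}{3\sqrt\pi\,\kappa}\int_0^\infty\dd s\,s^{3/2}\ee^{-(1+4a)s}f_i ,
\end{equation}
with $f_1,\dots,f_5=a^2\phi^2I_1^2$, $a^2\phi^2I_0I_1$, $a\beta^2I_0I_1$, $a\beta^2I_1^2$, $a\beta^2I_0^2$. The modified Bessel functions have the argument $2as$, and $\sigma$ is $\sigma_\parallel$ or $\sigma_\perp$ according to the current. All five $\delta\sigma_i$ are positive, so the MR is always negative.

Equation (\ref{NFtrace}) assumes $\kappa\ll1$ and $\omega\ll1$. Moreover, for $a\lesssim1$ it gives $|\Delta\sigma_\parallel|/\sigma_\parallel\sim1/\kappa\gg1$. The dimensional crossover therefore lies within the range of WL only if each chain has many channels, or if $\kappa$ is not small. The next section covers both cases.

\section{Magnetoresistance beyond the Diffusion Approximation}

We write $\rr=(\n,z)$, where $\n\in\mathbb Z^2$ labels the chains, and give each chain $N$ equivalent channels in the manner of Wegner.\cite{Wegner} With the vector potential $(H_yz-H_zy/2,\,-H_xz+H_zx/2,\,0)$, the magnetic phase along a straight line is
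\begin{equation}
\theta(\rr,\rr')=\tfrac12\,\bm\omega\cdot(\n-\n')(z+z')+\tfrac12\,\phi\;\n'\wedge\n ,
\end{equation}
where $\n'\wedge\n=n_x'n_y-n_y'n_x$. The Hamiltonian is
\begin{equation}
{\cal H}=\frac{p_z^2}{2m}+h(z)+V(\rr).
\end{equation}
The matrix $h_{\n\n'}(z)$ equals $-(\alpha/2)\ee^{\ii\theta}$, taken at $z'=z$, for neighboring chains, and vanishes otherwise. The potential is a Hermitian Gaussian matrix in the channel indices, of the Pandey--Mehta form,\cite{PM}
\begin{equation}
\label{disorder}
\langle V_{ij}(\rr)V_{i'j'}(\rr')\rangle=\frac{\delta(\rr-\rr')}{2N}
\left(\delta_{ij'}\delta_{ji'}+\eta\,\delta_{ii'}\delta_{jj'}\right),\qquad \eta=1-\kappa^2 ,
\end{equation}
with $0<\kappa<1$. A fraction $\kappa^2$ of the collisions thus breaks time reversal symmetry. This gives the Cooperon the lifetime $\taue$ while conserving the particle number.

We make two approximations. The Fermi energy is taken to be large compared with $1$, $\alpha$ and $\omega$, so that $\kF\to\infty$ in each diagram. The conductivity is calculated to relative order $1/N$. Putting $N=1$ in the result gives the sum of the same diagrams for the model of ref.~\cite{NF}, with $\eta$ as a phenomenological dephasing factor.

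Electrons have the velocity $s=\pm1$ along the chain, and for each $s$ the wave equation is of first order in $z$.\cite{GL} For two given points put $t=|z-z'|$ and $s={\rm sgn}(z-z')$. Let $U(z,z')$ be the unitary matrix in $\n,\n'$ defined by
\begin{equation}
\label{U}
\ii\,\partial_tU(z'+st,z')=h(z'+st)\,U(z'+st,z'),\qquad U(z',z')=1 .
\end{equation}
The averaged Green functions at $N=\infty$ are
\begin{equation}
\label{G}
\begin{aligned}
G^R&=-\ii\,\ee^{\ii\kF t}u, & u(z,z')&=\ee^{-t/2}U(z,z'),\\
G^A&=\ii\,\ee^{-\ii\kF t}\bar u, & \bar u(z,z')&=u(z',z)^\dagger .
\end{aligned}
\end{equation}
Indeed, $G^R(\rr,\rr)=-\ii$, so the self-consistent Born self-energy is $-\ii/2$ in every field. The matrix $\bar u$ is obtained from $u$ by $h\to-h$. As the lattice is bipartite, $\bar u_{\n\n'}=\pm u_{\n\n'}$, with the upper sign for sites on the same sublattice.

For a current along the unit vector $\bm e$, the velocity operator is
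\begin{equation}
v_s(z)=e_zs+\ii\,[h(z),\,e_xn_x+e_yn_y].
\end{equation}
Including spin, the conductivity is $e^2/\pi$ times the disorder average of $\Tr\,[v{\cal G}^Rv{\cal G}^A]$, summed over channels, where ${\cal G}$ is the unaveraged Green function. The terms with two retarded or two advanced functions vanish as $\kF\to\infty$, since their phases cannot cancel.

We next evaluate the current vertices $\Gamma=G^RvG^A$ and $\Gamma'=G^AvG^R$. Define
\begin{equation}
\label{Lambda}
\begin{aligned}
\Lambda_s(z)&=\int_0^\infty\dd t\;u(z,z-st)\,v_s(z-st)\,u(z,z-st)^\dagger ,\\
\Lambda'_s(z)&=\int_0^\infty\dd t\;u(z+st,z)^\dagger\,v_s(z+st)\,u(z+st,z).
\end{aligned}
\end{equation}
These are the operators of the mean free path before and after the point $z$. In $\Gamma(z,z')$ the velocity acts at a point $z''$ which the electron passes before both $z$ and $z'$. For motion in the direction $s$ the order is $z''\to z'\to z$, and $u(z,z'')=u(z,z')u(z',z'')$. For motion in the direction $-s$ it is $z''\to z\to z'$, and $u(z',z'')=u(z',z)u(z,z'')$. In $\Gamma'$ the point $z''$ is passed last. Integration over $z''$ therefore gives
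\begin{equation}
\label{Gamma}
\begin{aligned}
\Gamma&=\ee^{\ii\kF t}\,u\Lambda_s+\ee^{-\ii\kF t}\,\Lambda_{-s}\bar u ,\\
\Gamma'&=\ee^{\ii\kF t}\,\Lambda'_su+\ee^{-\ii\kF t}\,\bar u\Lambda'_{-s}.
\end{aligned}
\end{equation}
A factor $\Lambda$ or $\Lambda'$ is taken at $z$ when it stands on the left and at $z'$ when it stands on the right.

By magnetic translation symmetry, a diagonal element of $\Lambda_s$ is a trace per site. This trace is invariant under conjugation by $U$, so it equals $e_zs$. The same holds for $\Lambda'_s$. Hence $\Gamma(\rr,\rr)=\Gamma'(\rr,\rr)=0$, and there are no ladder corrections to the vertices. The Drude values are $\sigma_\parallel=2Ne^2/\pi$, in every field, and $\sigma_\perp=N\alpha^2e^2/\pi$.

We now list all diagrams of the next order. Drawn with double lines for the channel indices, a diagram fills a surface bounded by the electron loop, and its power of $N$ is the Euler characteristic of that surface.\cite{topology} The order $N$ corresponds to the disc and the order $N^0$ to the M\"obius band. On the M\"obius band an impurity line either cuts off a disc, and is then part of a noncrossing insertion, or runs across the band.

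Suppose that $p\ge1$ lines run across the band. They come from the second term of eq.~(\ref{disorder}), and their end points occur along the electron loop in the cyclic order
\[
\rr_1,\dots,\rr_p,\ \rr_1,\dots,\rr_p .
\]
The loop is divided into $2p$ segments, and each link $(\rr_j,\rr_{j+1})$ is traversed twice in the same direction. There are $p$ free channel indices, so the weight is $(\eta/2)^p$. The noncrossing insertions turn a segment into $G^R$ or $G^A$, or into $\Gamma$ or $\Gamma'$ if it carries one current vertex.

For $p=1$, the diagram with the current vertices on different segments contains $\Gamma(\rr,\rr)=0$. The other diagrams multiply the collision rate by the field independent factor $1+\eta/N$, which we absorb in $\tau_0$.

For $p\ge2$, suppose first that at least $p$ segments are $G^R$. The other segments are consecutive and at most $p$ in number, so each shares its link with a $G^R$. Every link then has the rapid phase $0$ or $+2\kF t$, and phases of different links cannot cancel. By the Riemann--Lebesgue lemma, only terms with phase $0$ on all links survive as $\kF\to\infty$. No link may carry $G^R$ twice, so exactly $p$ segments are $G^R$. This also excludes two current vertices on one segment. The same argument applies to $G^A$. In the only remaining case there are $p-1$ segments of each kind.

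Three diagrams are left for each $p$. To write them, let $X\circ Y$ denote the kernel $X(\rr,\rr')Y(\rr,\rr')$, and define
\begin{equation}
\label{kernels}
\begin{gathered}
P=\tfrac12\,u\circ\bar u,\qquad
A=\tfrac12\,u\circ(\Lambda_{-s}\bar u),\qquad
B=\tfrac12\,u\circ(\bar u\Lambda'_{-s}),\\
Q=\tfrac12\left[(u\Lambda_s)\circ(\bar u\Lambda'_{-s})+(\Lambda_{-s}\bar u)\circ(\Lambda'_su)\right].
\end{gathered}
\end{equation}
We have $\frac12G^R\circ G^A=P$. By eq.~(\ref{Gamma}), the nonoscillating parts of $\frac12\Gamma\circ\Gamma'$, $\frac12\Gamma\circ G^R$ and $\frac12\Gamma'\circ G^R$ are $Q$, $-\ii A$ and $-\ii B$. The maximally crossed diagram, with $p-1$ segments of each kind, is therefore $\eta^p\Tr\,[QP^{p-1}]$. The diagram with $p$ segments $G^R$ is $-\eta^p\Tr\,[AP^{p-2}B]$, and the third is its complex conjugate. The last two are the counterparts of the non-backscattering diagrams of refs.~\cite{GZ,DKG}.

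Summing over $p\ge2$, we obtain our main result,
\begin{equation}
\label{main}
\boxed{\;\Delta\sigma=\frac{e^2}{\pi}\,\eta^2\,\RE\Tr\left[(QP-2BA)\,C\right],\qquad C=(1-\eta P)^{-1}.\;}
\end{equation}
Ordinary units are restored by the factor $l/d^2$. Since $\bm e$ is arbitrary, eq.~(\ref{main}) determines the whole symmetric part of the tensor.

For a current along the chains, $\Lambda_s=\Lambda'_s=s$. Split $P=P_++P_-$ into its parts with $z>z'$ and $z<z'$, so that $P_-=P_+^\dagger$. Then $Q=-2P$ and $A=B=P_--P_+$, which gives
\begin{equation}
\label{F}
\frac{\Delta\sigma_\parallel}{\sigma_\parallel}=-\frac FN,\qquad
F=\eta^2\Tr\,[WC],\qquad W=2(P_+^2+P_-^2).
\end{equation}

These expressions need no cutoff, and the sum over $p$ converges uniformly in the field. To see this we use the operator norm $\|X\|$ and the norms $\|X\|_1=\Tr|X|$ and $\|X\|_2=(\Tr X^\dagger X)^{1/2}$. We have
\begin{equation}
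\label{absP}
|P(\rr,\rr')|=\tfrac12\ee^{-t}|U_{\n\n'}|^2 ,
\end{equation}
and every row and column of $|U_{\n\n'}|^2$ sums to one. Hence $\|P\|\le1$, $\|P\|_2\le\frac12$ and $\|C\|\le\kappa^{-2}$. If $\|v_s\|\le\bar v$, then $\|\Lambda_s\|,\|\Lambda'_s\|\le\bar v$. The Schwarz inequality gives $\sum_\n|Q|\le\bar v^2\ee^{-t}$ and $\sum_\n|A|,\sum_\n|B|\le\frac12\bar v\ee^{-t}$, so that
\begin{equation}
\label{tracenorm}
\|QP-2BA\|_1\le\|Q\|_2\|P\|_2+2\|B\|_2\|A\|_2\le\bar v^2 .
\end{equation}
Omitting all $p>p_0$ thus changes $\Delta\sigma$ by at most $(e^2/\pi)\,\bar v^2\eta^{p_0+1}/\kappa^2$.

For $\bm H\perp z$ the kernels are elementary. The matrices $h(z)$ commute, and eq.~(\ref{U}) gives, with $\m=\n-\n'$,
\begin{equation}
\label{Bessel}
U_{\n\n'}=\ee^{\ii\theta}\prod_\mu\ii^{m_\mu}J_{m_\mu}(\lambda_\mu),\qquad
\lambda_\mu=\frac{2\alpha}{\omega_\mu}\sin\frac{\omega_\mu t}{2}.
\end{equation}
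For a current along $x$, $\Lambda_s=\Lambda'_{-s}$ follows from $v_s$ on dividing its terms $\ee^{\pm\ii\omega_xz}$ by $1\pm\ii s\omega_x$. Equation (\ref{kernels}) then becomes
\begin{equation}
\label{explicit}
\begin{gathered}
(P,\,Q,\,A,\,B)=\tfrac12\ee^{2\ii\theta-t}J_{m_y}^2\,
\left(J_{m_x}^2,\ -2\RE Y^2,\ -J_{m_x}Y^*,\ -J_{m_x}Y\right),\\
Y=\frac\alpha2\left(\chi J_{m_x-1}+\chi^*J_{m_x+1}\right),\qquad
\chi=\frac{\ee^{-\ii s\omega_xt/2}}{1+\ii s\omega_x},
\end{gathered}
\end{equation}
where the Bessel functions have the same arguments as in eq.~(\ref{Bessel}). For any other direction, $U$ is given by its Dyson series. The term of order $\alpha^k$ has absolute row and column sums at most $(2\alpha t)^k/k!$, so this series converges for all $\alpha$ and $\bm H$.

\section{The Asymptotic Forms}

Each kernel in eq.~(\ref{kernels}) has the form $\ee^{2\ii\theta}X_{\n-\n'}(z-z')$. On the functions $\psi_\n\ee^{\ii q_\n z}$ with $q_\n=q+2\bm\omega\cdot\n$, it acts as the matrix
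\begin{equation}
X_{\n\n'}(q)=\ee^{\ii\phi\,\n'\wedge\n}\int\dd\zeta\,\ee^{-\ii\bar q\zeta}X_{\n-\n'}(\zeta),\qquad
\bar q=\frac{q_\n+q_{\n'}}2 ,
\end{equation}
and $\Tr X=\int(\dd q/2\pi)X_{\bm0\bm0}(q)$. In this representation $\pi_z$ is the diagonal matrix $q_\n$, while $2\cos\pi_\mu$ connects neighbors along $\mu$ with the phase $\ee^{\ii\phi\,\n'\wedge\n}$.

For any field direction, the Dyson series gives $U_{\n\n}=1-\frac14\sum_\mu\lambda_\mu^2+O(\alpha^4)$. For neighbors along $\mu$ it gives $U_{\n\n'}=\frac\ii2\lambda_\mu\ee^{\ii\theta}+O(\alpha^3)$. Hence
\begin{equation}
\label{Pexp}
P_+=\frac1{2(1+\ii\pi_z)}-\frac{\alpha^2}2\sum_\mu(1-\cos\pi_\mu)\,g_\mu(\bar q)+O(\alpha^4),
\end{equation}
where each matrix element is multiplied by the value at its own $\bar q$ of
\begin{equation}
\label{g}
g_\mu(q)=\int_0^\infty\dd t\,\ee^{-(1+\ii q)t}\,\frac{1-\cos\omega_\mu t}{\omega_\mu^2}
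=\frac1{(1+\ii q)[(1+\ii q)^2+\omega_\mu^2]} .
\end{equation}
Only even orders occur in $P_+$, and the order $\alpha^k$ has norm at most $\frac12(4\alpha)^k$. The remainder in eq.~(\ref{Pexp}) is therefore uniform in $\bm H$.

\subsection{One-dimensional limit at arbitrary dephasing}

For $\alpha=0$ we have $W_0=(1-q^2)/(1+q^2)^2$ and $C_0=(1+q^2)/(q^2+\kappa^2)$. Equation (\ref{F}) gives
\begin{equation}
\label{F0}
F_0=\eta^2\int\frac{\dd q}{2\pi}\frac{1-q^2}{(1+q^2)(q^2+\kappa^2)}=\frac{(1-\kappa)^3(1+\kappa)}{2\kappa}.
\end{equation}
This tends to the diffusive value $1/2\kappa$ for $\kappa\to0$. For $\eta\to0$ it tends to $\eta^3/8$, the contribution of loops with three impurities.

At order $\alpha^2$ only the diagonal part of eq.~(\ref{Pexp}) contributes to the trace, and
\begin{equation}
F-F_0\simeq-\alpha^2\eta^2\sum_\mu\RE\int\frac{\dd q}{2\pi}\,g_\mu(q)
\left[\frac{2(1-\ii q)}{q^2+\kappa^2}+\frac{\eta(1-q^2)}{(q^2+\kappa^2)^2}\right].
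\end{equation}
The only pole in the lower half plane is $q=-\ii\kappa$. A numerator $f(\ii q)$ gives $f(\kappa)/2\kappa$ at the simple pole and $[f(\kappa)-\kappa f'(\kappa)]/4\kappa^3$ at the double pole. With $R_\mu=(1+\kappa)^2+\omega_\mu^2$, we find
\begin{equation}
\label{weak}
F=F_0\left\{1-a\sum_\mu\left[\frac{1+2\kappa+3\kappa^2}{R_\mu}
+\frac{2\kappa(1+\kappa^2)(1+\kappa)^2}{R_\mu^2}\right]\right\}+O(\alpha^4)
\end{equation}
at fixed $\kappa$, for every field.

The term of order $\alpha^2$ increases with $|\omega_x|$ and $|\omega_y|$. To leading order in the hopping the longitudinal MR is thus positive, for every dephasing rate and down to the weakest transverse fields. Equation (\ref{NFtrace}) has no field dependence of $\Delta\sigma_\parallel$ at this order.

\subsection{Strong field limit}

We now let $\alpha$ be arbitrary. Take absolute values in the real space integral for $\Tr\,[WP^{p-2}]$. By eq.~(\ref{absP}), the sum over chains is a diagonal element of a product of stochastic matrices, and is at most one. The remaining integral is that for $\alpha=0$. Therefore
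\begin{equation}
\label{bound}
|F|\le F_0\qquad\mbox{for all $\alpha$ and $\bm H$}.
\end{equation}
At $H=0$ and $\alpha\ne0$, eq.~(\ref{Bessel}) shows that the diagonal element is less than one, so $F(0)<F_0$.

The bound is attained in strong fields. The integral of $h$ over any interval has norm at most $\sum_\mu2\alpha/|\omega_\mu|$. Integrating eq.~(\ref{U}) by parts then gives
\begin{equation}
\|U-1\|\le(1+2\alpha t)\sum_\mu\frac{2\alpha}{|\omega_\mu|}.
\end{equation}
When $|\omega_x|,|\omega_y|\to\infty$, the kernels $P_\pm$ tend to those of uncoupled chains in both $\|\cdot\|$ and $\|\cdot\|_2$. Hence $F\to F_0$, whatever the value of $H_z$. This is the confinement effect of ref.~\cite{DM}. Equations (\ref{F0}) and (\ref{bound}) give its limiting value and show that no other field produces a larger correction. In particular, the longitudinal MR is eventually positive along every direction with $H_xH_y\ne0$.

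For $\bm H\perp z$ the approach to this limit is also explicit. The kernel $P$ depends on $\alpha$ only through $\lambda_\mu^2\le\alpha^2(t^2+4)/(1+\omega_\mu^2)$. Equation (\ref{weak}) therefore holds for any $\alpha$, with a remainder of order $[\sum_\mu\alpha^2/(1+\omega_\mu^2)]^2$ at fixed $\kappa$. It gives the exact coefficient of $H^{-2}$.

\subsection{Diffusive limit}

Let $\kappa\to0$ with $a$ bounded, and define
\begin{equation}
K=K_0+M,\quad K_0=\pi_z^2+\kappa^2,\quad
M=2\kappa^2\sum_\mu a_\mu(1-\cos\pi_\mu),\quad a_\mu=\frac a{1+\omega_\mu^2}.
\end{equation}
We show that
\begin{equation}
\label{diff}
\begin{aligned}
N\frac{\Delta\sigma_\parallel}{\sigma_\parallel}&=-\Tr K^{-1}+O(1),\\
N\frac{\Delta\sigma_\perp}{\sigma_\perp}&=-\RE\frac1{(1+\ii\omega_x)^3}\,\Tr\,[\cos\pi_x\,K^{-1}]+O(1),
\end{aligned}
\end{equation}
uniformly in the strength and direction of the field. The errors are to be compared with $\Tr K^{-1}\sim1/\kappa$.

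Put $\rho=\pi_z^2/(1+\pi_z^2)$. Below, $X$ stands for operators, not always the same, whose norms are bounded uniformly in $\kappa$ and $\bm H$. The integral in eq.~(\ref{g}) shows that $|\RE g_\mu(\bar q)-g_\mu(0)|$ is at most a constant times $\min(1,\bar q^2)$, and hence a constant times $\rho_\n+\rho_{\n'}$. Equation (\ref{Pexp}) therefore gives
\begin{equation}
P=1-\rho-M+E,\qquad E=\kappa^2(\rho X+X\rho)+\kappa^4X .
\end{equation}
It follows that $K-C^{-1}=\pi_z^2C_0^{-1}+\kappa^2M+\eta E$, and
\begin{equation}
C-K^{-1}=(CC_0^{-1})\left[\pi_z^2K_0^{-1}+C_0(\kappa^2M+\eta E)K_0^{-1}\right](K_0K^{-1}).
\end{equation}
The norms of $C$, $C_0$, $K^{-1}$ and $K_0^{-1}$ are at most $\kappa^{-2}$. The outer factors are bounded, because $C^{-1}-C_0^{-1}$ and $M$ are $O(\kappa^2)$. The middle factor is bounded, because $C_0\rho\le1$ and $\rho K_0^{-1}\le1$. Thus $\|C-K^{-1}\|=O(1)$. By eq.~(\ref{tracenorm}), with $\bar v=1$ or $\bar v=\alpha$, we may replace $C$ by $K^{-1}$ within the stated errors.

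It remains to simplify the vertices. For the longitudinal current, $W=1+X\rho+\kappa^2X$. For the transverse current, $A$ and $B$ are $O(\alpha^2)$. The part of $Q$ of order $\alpha^2$ connects only neighbors along $x$, and equals $-\frac14\alpha^2\ee^{2\ii\theta-t}\RE\chi^2$ for any field direction. Its Fourier transform is even in $\bar q$, so the argument used for $g_\mu$ gives
\begin{equation}
QP-2BA=-\alpha^2\left[\RE(1+\ii\omega_x)^{-3}\cos\pi_x+\rho X+X\rho+\kappa^2X\right].
\end{equation}
Since $\Tr\rho K_0^{-1}\le\frac12$ and $\kappa^2\Tr K_0^{-1}=\kappa/2$, all terms containing $X$ contribute $O(1)$. This proves eq.~(\ref{diff}).

At fixed $\bm\beta$ and $\phi$ we have $a_\mu\to a$. Equation (\ref{diff}) then reduces to eq.~(\ref{NFtrace}), whose $H^2$ term is eq.~(\ref{NFweak}).

The traces can be evaluated at any field by expanding in the hopping terms of $K$. With $\gamma^2=1+2a_x+2a_y$,
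\begin{equation}
\label{walks}
\Phi\equiv\kappa\Tr K^{-1}=\sum_wa_x^{k_x}a_y^{k_y}\,\ee^{2\ii\phi S_w}
\int\frac{\dd q}{2\pi}\prod_{j=0}^k\frac1{\gamma^2+(q+2\bm\beta\cdot\n_j)^2}.
\end{equation}
The sum runs over the closed lattice walks $\n_0=\bm0,\n_1,\dots,\n_k=\bm0$. A walk has $k_\mu$ steps along $\mu$ and encloses the signed area $S_w$. The series converges geometrically, with a ratio at most $1-\gamma^{-2}$. For the transverse trace the walks end at a neighbor of the origin along $x$. The basic integral is
\begin{equation}
\label{I}
{\cal I}(\beta)=\int\frac{\dd q}{2\pi}\frac1{(\gamma^2+q^2)[\gamma^2+(q+2\beta)^2]}=\frac1{4\gamma(\gamma^2+\beta^2)} .
\end{equation}

For $|\beta_x|,|\beta_y|\gg1$, eq.~(\ref{I}) shows that only the walk with $k=0$ remains, and
\begin{equation}
\label{plateau}
\frac{\Delta\sigma_\parallel}{\sigma_\parallel}\simeq-\frac1{2N\kappa}
\left[1+\frac{2a}{1+\omega_x^2}+\frac{2a}{1+\omega_y^2}\right]^{-1/2},
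\end{equation}
with a relative error $O(\kappa+\beta_x^{-2}+\beta_y^{-2})$. The correction has a plateau for $\kappa\ll|\omega_\mu|\ll1$, and its magnitude grows by the factor $\sqrt{1+4a}$ at higher fields.

We next take $\kappa\to0$ at fixed $\beta$ and $\phi$, and then keep the leading order in $a$. In configuration (1), eight walks go around a plaquette, and each has the integral $35/256$. In configuration (2) there are two such walks, each with the integral $5/32$. In configurations (3), (4) and (5), the field dependent terms are $-a^2\partial{\cal I}/\partial\gamma^2$, $a^3\partial^2{\cal I}/\partial(\gamma^2)^2$ and $a{\cal I}$, all at $\gamma=1$. With $\xi=1/(1+\beta^2)$, we get
\begin{equation}
\label{five}
\begin{aligned}
N\kappa\,\delta\sigma_1/\sigma_\parallel&=\tfrac{35}{16}\,a^4\sin^2\phi ,\\
N\kappa\,\delta\sigma_2/\sigma_\perp&=\tfrac58\,a^3\sin^2\phi ,\\
N\kappa\,\delta\sigma_3/\sigma_\parallel&=\tfrac18\,a^2\,(3-\xi-2\xi^2),\\
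N\kappa\,\delta\sigma_4/\sigma_\perp&=\tfrac1{16}\,a^3\,(15-3\xi-4\xi^2-8\xi^3),\\
N\kappa\,\delta\sigma_5/\sigma_\perp&=\tfrac14\,a\,(1-\xi).
\end{aligned}
\end{equation}
The terms of order $H^2$ have the coefficients $35/16$, $5/8$, $5/8$, $35/16$ and $1/4$. All five agree with the one-dimensional limit in ref.~\cite{NF}.

\subsection{Sign of the weak field magnetoresistance}

In configuration (3), eqs.~(\ref{weak}) and (\ref{five}) give MR of opposite signs, so the limits $a\to0$ and $\kappa\to0$ do not commute. To locate the change of sign we need the $\omega^2$ coefficient of $F$ itself when both parameters are small.

Expand eq.~(\ref{F}) about uncoupled chains. A term of order $\alpha^{2k}$ contains at most $k+1$ factors $C_0(q_\n)$, with $|\n|\le k$. Each has a peak of height $\kappa^{-2}$ and width $\kappa$. The other factors are Fourier transforms of Dyson terms, which are smooth in $q$ and $\omega$ and contain no $\kappa$. The order $\alpha^{2k}$ is thus bounded by $({\rm const}\cdot a)^k/\kappa$, and each derivative with respect to $\omega$ costs at most a factor of order $k^2/\kappa$.

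Consequently the orders $k\ge3$ contribute $O(a^3/\kappa^3)$ to the $\omega^2$ coefficient. For $k=2$, the size $a^2/\kappa^3$ is reached only when there are three factors $C_0$ and both derivatives act on them. The smooth factors may then be taken at $q=\omega=0$, with a relative error $O(\kappa)$. This gives the term already found in eq.~(\ref{five}). The order $k=1$ is given by eq.~(\ref{weak}). Altogether, to order $H^2$,
\begin{equation}
N\frac{\delta\sigma_3}{\sigma_\parallel}=\frac{\beta^2}{\kappa}
\left\{\frac58a^2\,[1+O(a+\kappa)]-\frac12a\kappa^2\,[1+O(\kappa)]\right\}.
\end{equation}
In ordinary units, with $L_\varepsilon=v_{\rm F}\sqrt{\tau_0\taue}$, this reads
\begin{equation}
\label{sign}
\frac{\delta\sigma_3}{\sigma_\parallel}\simeq\frac{5a^2}{8N}\sqrt{\frac\taue{\tau_0}}
\left(\frac{eHdL_\varepsilon}{c}\right)^2\left[1-\frac8{5(\alpha\taue)^2}\right].
\end{equation}

For $N=1$ the factor before the square bracket is the result of ref.~\cite{NF}. It is accurate only for $\alpha\taue\gg1$, and the MR is positive for $\alpha\taue<\sqrt{8/5}$. The reason is that a loop must leave its chain and return in order to enclose flux, which costs $a^2$. The field also lowers the rate of leaving the chain, and this acts already at order $a$.

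\subsection{Rational field directions}

We finally consider the angular dependence of eq.~(\ref{walks}). We take $\kappa\to0$ first, so that $a_\mu=a$ and $\gamma^2=1+4a$, with $a$ arbitrary. Let $\m=(m_x,m_y)$ have nonzero coprime components, and put
\begin{equation}
L=|m_x|+|m_y|,\qquad \nu(\n)=m_yn_x-m_xn_y,\qquad
\bm\beta=\beta_0\,(m_y,-m_x)+\delta\,\frac{\m}{|\m|^2}.
\end{equation}
The detuning $\delta=\bm\beta\cdot\m$ vanishes when $\bm H$ lies in the plane spanned by $\m$ and the chain axis. We show that, for $\beta_0\to\infty$ at fixed $\delta$ and $\phi$,
\begin{equation}
\label{magic}
\Phi=\sum_{j=0}^{4L-4}\frac{b_j(\delta)}{\beta_0^{\,j}}
+\frac{a^{2L}|Z_\m|^2}{(2\beta_0)^{4L-4}}\;\frac{\delta^2+3\gamma^2}{8\gamma^3(\delta^2+\gamma^2)^2}
+O(\beta_0^{3-4L}).
\end{equation}
The $b_j$ are polynomials in $\delta$ and form a smooth background. The amplitude of the resonant term is
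\begin{equation}
Z_\m=\sum_{\rm paths}\ee^{2\ii\phi S}\prod_{j=1}^{L-1}\frac1{\nu(\n_j)^2},
\end{equation}
where the sum runs over the shortest lattice paths from $\bm0$ to $\m$, and $S$ is the signed area between a path and its chord.

Averaging over the starting point of each walk, we write eq.~(\ref{walks}) as
\begin{equation}
\Phi=\frac1{2\gamma}-\frac{\partial}{\partial\gamma^2}\sum_{w:\,k\ge2}\frac{a^k}k\,\ee^{2\ii\phi S_w}
\int\frac{\dd q}{2\pi}\prod_{j=1}^k\frac1{\gamma^2+(q+2\bm\beta\cdot\n_j)^2},
\end{equation}
with $a$ held fixed in the derivative. Neighboring sites have different $\nu$, so the product of two consecutive factors is $O(\beta_0^{-2})$ uniformly in $q$. There are at most $4^k$ walks of length $k$. Hence only finitely many walks contribute to any given order in $1/\beta_0$.

We evaluate each integral by residues. The poles form clusters, one for each lattice line $\nu={\rm const}$ that the walk visits. For a given cluster, translate the walk so that this line is $\nu=0$. The factor of a site off the line then has an expansion in $1/\beta_0$ that begins with $(2\beta_0\nu)^{-2}$, with coefficients polynomial in $q$ and $\delta$. If the walk visits only one site of the line, the residue is a polynomial in $\delta$ at every order.

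Distinct sites of the line differ by multiples of $\m$. A closed walk that visits two of them makes at least two passages between such sites, and each passage has at least $L-1$ visits off the line. Its contribution is therefore $O(\beta_0^{4-4L})$. This order is reached only by a shortest path from $\bm0$ to $\m$ followed by a shortest path back. The $2L$ choices of the starting point cancel the factor $1/k$. The sum over the two paths gives $a^{2L}|Z_\m|^2(2\beta_0)^{4-4L}$, and the two factors on the line give ${\cal I}(\delta)$. Applying $-\partial/\partial\gamma^2$ yields eq.~(\ref{magic}).

For example, $Z_{(1,1)}=2\cos\phi$ and $Z_{(2,1)}=1+\frac12\cos2\phi$. For $\bm H\perp z$ all terms of $Z_\m$ are positive. Every rational direction off the lattice axes therefore carries a resonant enhancement of the resistance. Its angular width is of order $\gamma c/(|\m|eHdL_\varepsilon)$.

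These directions are the magic angles of Lebed,\cite{Lebed} at which anomalies have been derived from electron-electron scattering\cite{LebedBak} and from hopping to distant chains.\cite{Osada} The present model has neither, and its Drude conductivity along the chains does not depend on the field. The resonances in eq.~(\ref{magic}) are thus due to interference alone.

\section{Summary}

We have derived the WL correction for an array of chains with an open Fermi surface, eq.~(\ref{main}), for arbitrary hopping, dephasing rate, field strength, and directions of field and current. It includes the non-backscattering diagrams and needs no cutoff. Its expansion in the number of collisions has an error bound independent of the field. The theory of Nakamura and Fukuyama is recovered in the diffusive limit at weak field.

The longitudinal correction never exceeds the single chain value (\ref{F0}), and it tends to that value in a strong field of generic direction. For weak hopping it is given at all fields by eq.~(\ref{weak}). For $\taue\gg\tau_0$, the weak field MR of configuration (3) changes sign at $\alpha\taue=\sqrt{8/5}$. Estimates of $a$ from this configuration should allow for the bracket in eq.~(\ref{sign}), and the temperature of the change of sign would fix $\alpha\taue$. The resonances at rational directions have widths set by $L_\varepsilon/\sqrt{1+4a}$, and so give independent information on the phase relaxation.

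The results are of first order in $1/N$ and apply while the correction is small compared with the Drude conductivity. The disorder has been taken to be of short range, and dephasing has been represented by a field independent lifetime of the Cooperon. The Hall conductivity has not been considered. The Zeeman effect and the interaction corrections\cite{ee} have also been left out, and they would have to be added in a comparison with experiments.

\end{document}
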